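\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Nm}{\mathbb{N}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\Em}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\diam}{diam}

\numberwithin{equation}{section}

\begin{document}

\title[Factors of Markov Shifts and Rank-One Squares]{Nonsingular Factors of Markov Shifts and of Squares of Rank-One Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A40; Secondary 37A25, 37A50}
\keywords{Infinite measure-preserving, nonsingular factor, weak double ergodicity, rational weak mixing, Markov shift, rank-one}

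\begin{abstract}
We prove that a nonsingular transformation is a factor of an aperiodic recurrent Markov shift if and only if it is weakly doubly ergodic. The same condition characterizes the nonsingular factors of conservative $K$-automorphisms and of rationally weakly mixing transformations. We also prove that every weakly mixing probability-preserving transformation is a nonsingular factor of the Cartesian square of a rank-one transformation.
\end{abstract}

\maketitle

\section{Preliminaries}

All measure spaces are standard Borel, with a nonatomic $\sigma$-finite measure, and all transformations are invertible and nonsingular. Null sets are ignored, and a set is called \textbf{positive} if it has positive measure. A transformation $S$ of $(Y,\nu)$ is a \textbf{factor} of a transformation $T$ of $(X,\mu)$ if there is a measurable map $\pi:X\to Y$ such that $\pi T=S\pi$ and $\mu\circ\pi^{-1}$ has the same null sets as $\nu$. For ergodic probability-preserving transformations this is the usual notion. In infinite measure it is the usual notion of nonsingular ergodic theory, and $\mu\circ\pi^{-1}$ need not be $\sigma$-finite.

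Two families supply many of the basic examples in infinite ergodic theory. Recurrent Markov shifts are the random examples. They are rationally ergodic \cite{Aa77}, and in the aperiodic case they are $K$-automorphisms. Rank-one transformations are the deterministic examples. Bozgan, Sanchez, Silva, Stevens and Wang \cite{BSSSW}, continuing \cite{DGPS}, showed that they always satisfy bounded rational ergodicity along a subsequence, so that none is a Maharam transformation. They also showed that weak rational ergodicity and rational weak mixing can fail for them. In finite measure the two families are as far apart as possible, since every nontrivial factor of a $K$-automorphism has positive entropy.

Both families have been used to separate the many forms that weak mixing takes in infinite measure. Ergodicity of the Cartesian square is strictly stronger than the absence of $L^\infty$ eigenvalues \cite{ALW79}. Strictly between them is weak double ergodicity, introduced in this setting by Bowles, Fidkowski, Marinello and Silva \cite{BFMS01}. It follows from rational weak mixing \cite{DGPS}, and it is strictly stronger than the ergodicity with isometric coefficients of \cite{GW16}; see \cite{LS,HLS}. We show that weak double ergodicity is exactly the property of being a factor of an aperiodic recurrent Markov shift.

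The paper has three parts. The first (Sections \ref{sec:maps}--\ref{sec:char}) contains the main result, Theorem \ref{thm:main}. It says that the following classes coincide: the weakly doubly ergodic transformations, the factors of aperiodic recurrent Markov shifts, the factors of conservative $K$-automorphisms, the factors of rationally weakly mixing transformations, and the transformations with a conservative ergodic nonsingular self-joining that charges every positive rectangle. No invariant measure is assumed, and there is no condition on entropy. Thus the factors of Markov shifts include infinite rank-one transformations, Maharam transformations, and transformations of type III. The closest earlier results that we know are the implications between mixing properties cited above, and the constructions of factors of nonsingular Bernoulli shifts by Kosloff and Soo \cite{KS}.

The second part (Section \ref{sec:squares}) goes from the deterministic family to the random one. We prove that the probability-preserving factors of ergodic Cartesian squares of infinite rank-one transformations are exactly the weakly mixing transformations. Bernoulli shifts are among them. It was known that entropy can be created by taking products in infinite measure \cite{DR09}; here the factor is prescribed.

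The third part (Section \ref{sec:obstruction}) shows that the very long return times in our Markov shifts cannot be avoided. A Markov shift with a rank-one factor has a return sequence that is at most logarithmic along a subsequence.

Two devices are borrowed. Choosing a heavy-tailed distribution whose record values are eventually not repeated is an idea from the theory of Poisson boundaries \cite{FHTV19,EK23}. Rank-one constructions in which all coincidences between differences of heights are prescribed appear, for instance, in \cite{Cl}.

\subsection{Notions of Weak Mixing}

For a transformation $S$ of $(Y,\nu)$ write
\[
\cN(A,B)=\{k\geq 1:\nu(A\cap S^{-k}B)>0\}.
\]
We say that $S$ is \textbf{weakly doubly ergodic} if $\cN(A,A)\cap\cN(B,A)\neq\emptyset$ for all positive $A$ and $B$. (In \cite{BFMS01,DGPS} the word ``weakly'' is omitted.) This property passes to factors, and it implies that $S$ is conservative and ergodic. The next lemma is standard \cite{Fu81,BFMS01}, and we recall its proof. It shows in particular that the definition is unchanged if $S$ is replaced by $S^{-1}$.

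\begin{lemma}\label{lem:filter}
If $S$ is weakly doubly ergodic and $A_1,B_1,\dots,A_r,B_r$ are positive, then $\bigcap_{i}\cN(A_i,B_i)$ is infinite.
\end{lemma}

\begin{proof}
Let $A,A',B$ be positive, and choose $m\ge1$ with $C=A\cap S^{-m}B$ positive. If $n\in\cN(C,C)\cap\cN(A',C)$, then $n+m\in\cN(A,B)\cap\cN(A',B)$. So intersections of the latter form are nonempty.

Next choose $m$ with $B=B_1\cap S^{-m}B_2$ positive. Then $\cN(A_1,B_1)\cap\cN(A_2,B_2)$ contains $\cN(A_1,B)\cap\cN(S^{-m}A_2,B)$, and so it is nonempty for any four positive sets.

We may therefore take $m\in\cN(A_1,A_2)\cap\cN(B_1,B_2)$, and then
\[
\cN(A_1\cap S^{-m}A_2,\,B_1\cap S^{-m}B_2)\subset \cN(A_1,B_1)\cap\cN(A_2,B_2).
\]
By induction, $\bigcap_i\cN(A_i,B_i)$ contains $\cN(A,B)$ for some positive $A$ and $B$. This set is infinite because $S$ is conservative and ergodic.
\end{proof}

A conservative ergodic measure-preserving $T$ is \textbf{rationally weakly mixing} \cite{Aa13} if there is a positive set $F$ of finite measure such that, with $u_k=\mu(F\cap T^{-k}F)/\mu(F)^2$,
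\[
\sum_{k\le n}\big|\mu(A\cap T^{-k}B)-\mu(A)\mu(B)u_k\big|=o\Big(\sum_{k\le n}u_k\Big)\qquad\text{for all }A,B\subset F.
\]
A measure-preserving $T$ is a \textbf{$K$-automorphism} if there is a sub-$\sigma$-algebra $\mathcal A$, on which $\mu$ is $\sigma$-finite, such that $T^{-1}\mathcal A\subset\mathcal A$, the union $\bigcup_n T^n\mathcal A$ generates all measurable sets, and $\bigcap_n T^{-n}\mathcal A$ is trivial. Conservative $K$-automorphisms are ergodic \cite{Pa65}. A \textbf{nonsingular self-joining} of $S$ (see \cite{RS89}) is a probability measure on $Y\times Y$ for which $S\times S$ is nonsingular and whose marginals are equivalent to $\nu$.

\subsection{Towers and Markov Shifts}

Let $\sigma$ preserve a probability space $(\Omega,P)$, and let $\phi:\Omega\to\Nm=\{1,2,\dots\}$ be measurable. The \textbf{tower} of height $\phi$ over $\sigma$ acts on $\{(\omega,j):0\le j<\phi(\omega)\}$. It increases $j$ by one, except that it sends $(\omega,\phi(\omega)-1)$ to $(\sigma\omega,0)$. It preserves the product of $P$ with counting measure, and we identify $\Omega$ with its base.

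\begin{lemma}\label{lem:extend}
Let $S$ be ergodic. If $\pi:\Omega\to Y$ satisfies $\pi(\sigma\omega)=S^{\phi(\omega)}\pi(\omega)$ and $P\circ\pi^{-1}\ll\nu$, then $\pi$ extends to a factor map from the tower to $S$.
\end{lemma}

\begin{proof}
Put $\pi(\omega,j)=S^j\pi(\omega)$. This map is equivariant, and the image of the tower measure is nonzero, invariant and absolutely continuous. It therefore has the same null sets as the restriction of $\nu$ to a positive invariant set, which must be $Y$.
\end{proof}

The \textbf{Markov shift} of an irreducible recurrent Markov chain on a countable set is the shift on its two-sided paths, with the stationary $\sigma$-finite measure. Fix a state $o$. The excursions from $o$ are independent and identically distributed, and the Markov shift is the tower over their shift whose height is the length of the current excursion. The \textbf{renewal sequence} is $u_k=p^{(k)}_{oo}$, and the \textbf{return sequence} is $a_n=\sum_{k=0}^nu_k$. We use two known facts about aperiodic recurrent chains.
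\begin{enumerate}
\item[(M1)] The Markov shift is a conservative $K$-automorphism \cite{BF64}, \cite[\S4.5]{Aa97}.
\item[(M2)] If $\sum_{k\le n}|u_{k+1}-u_k|=o(a_n)$, it is rationally weakly mixing \cite[\S8]{Aa13}.
\end{enumerate}

For a probability distribution $f$ on $\Nm$, the \textbf{renewal shift} of $f$ is the tower of height $\phi(\omega)=\omega_0$ over the shift on $(\Nm^{\Zm},f^{\Zm})$. It is the Markov shift of the chain that records the waiting time until the base is next visited. This chain is irreducible and recurrent. It is aperiodic if $f(1)>0$, and the invariant measure is infinite if $f$ has infinite mean. For a finite word $a$ over $\Nm$, we write $|a|$ for the sum of its letters.

\subsection{Rank-One Transformations}

We use the cutting and stacking description, for which see \cite[\S1]{BSSSW}. The column $C_0$ is a single level $I$ of measure one. The column $C_{n+1}$, of height $h_{n+1}$, consists of spacers and of copies of $C_n$ of equal width. The heights of the bottom levels of these copies form a finite set $H_n$. One may choose any $H_n\subset\{0,1,2,\dots\}$ that contains $0$, has at least two elements, and has gaps at least $h_n$, and then any $h_{n+1}\ge\max H_n+h_n$. The resulting \textbf{rank-one} transformation is measure-preserving, conservative and ergodic. Every set of finite measure is approximated by unions of levels of $C_n$ as $n\to\infty$.

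The $n$th \textbf{digit} of a point of $C_n$ is the element $c_n\in H_n$ that specifies the copy of $C_n$ containing it. The digits of a point of $I$ are independent and uniformly distributed, and its height in $C_n$ is $c_0+\dots+c_{n-1}$.

\section{Constructing Factor Maps}\label{sec:maps}

This section prepares the two tools used in both of our constructions. The first obtains a factor map as a limit of random measures. The second supplies the inductive step.

Fix an ergodic transformation $S$ of $(Y,\nu)$. We may assume that $\nu$ is a probability measure. By embedding $Y$ equivariantly in $[0,1]^{\Zm}$, we may also assume that $S$ is a homeomorphism of a compact metric space. Let $\cP$ be the set of probability measures that are absolutely continuous with respect to $\nu$, and let $\|\cdot\|$ be the $L^1(\nu)$ norm of densities. We write $S\rho$ for the image of $\rho$, so that $S$ is an isometry of $\cP$, and $\diam\rho$ for the diameter of the support of $\rho$.

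\begin{lemma}\label{lem:limit}
Let $T$ be the tower of height $\phi$ over $(\Omega,P,\sigma)$. Let $(\cF_n)$ be an increasing sequence of $\sigma$-algebras on $\Omega$, each generated by a countable partition, and let $\kappa_n:\Omega\to\cP$ be $\cF_n$-measurable. Suppose that
\begin{enumerate}
\item[(a)] $\sum_n\Em\,\big\|\Em(\kappa_{n+1}\mid\cF_n)-\kappa_n\big\|<\infty$;
\item[(b)] almost surely, $\kappa_n(\sigma\omega)=S^{\phi(\omega)}\kappa_n(\omega)$ for all large $n$;
\item[(c)] almost surely, $\liminf_n\diam\kappa_n(\omega)=0$.
\end{enumerate}
Then $S$ is a factor of $T$.
\end{lemma}

\begin{proof}
Let $g$ be continuous on $Y$ and put $X_n=\int g\,d\kappa_n$. By (a), the series $\sum_n(\Em(X_{n+1}\mid\cF_n)-X_n)$ converges almost surely and in $L^1$. Subtracting its partial sums from $X_n$ leaves an $L^1$-bounded martingale, so $X_n$ converges almost surely. Using a countable dense set of functions $g$, we see that $\kappa_n(\omega)$ converges in the weak$^*$ topology for almost every $\omega$. By (c) the limit is a point mass $\delta_{\pi(\omega)}$, and (b) gives $\pi(\sigma\omega)=S^{\phi(\omega)}\pi(\omega)$.

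The measures $\Em\kappa_n$ lie in $\cP$ and converge weak$^*$ to $P\circ\pi^{-1}$. By (a) they form a Cauchy sequence in norm. Hence $P\circ\pi^{-1}\in\cP$, and Lemma \ref{lem:extend} applies.
\end{proof}

We will need to move several measures to prescribed targets by powers of $S$, using the same distribution of exponents for all of them. Let $(\rho_i,\rho_i')_{i\in\cI}$ be a finite family of pairs in $\cP$, and let $L\geq0$ and $0<\varepsilon\le1$. Call $\beta\in\cP$ \textbf{fine} if $\diam S^t\beta\le\varepsilon$ for all $|t|\le L$. An \textbf{$(L,\varepsilon)$-bridge} for the family consists of a finite set $\Lambda\subset\Nm$, a probability distribution $\alpha$ with support $\Lambda$, and measures $\tau_{i,k}\in\cP$ for $i\in\cI$ and $k\in\Lambda$. We require that all $\tau_{i,k}$ and $S^k\tau_{i,k}$ are fine, and that for every $i$,
\begin{equation}\label{eq:bridge}
\Big\|\sum_{k\in\Lambda}\alpha(k)\,\tau_{i,k}-\rho_i\Big\|\le\varepsilon,
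\qquad
\Big\|\sum_{k\in\Lambda}\alpha(k)\,S^k\tau_{i,k}-\rho_i'\Big\|\le\varepsilon .
\end{equation}

Every finite family is an average of fine ones:
\begin{equation}\label{eq:split}
\rho_i=\sum_{\gamma\in\Gamma}w_\gamma\,\beta_{i,\gamma},
\qquad
\rho_i'=\sum_{\gamma\in\Gamma}w_\gamma\,\beta_{i,\gamma}',
\end{equation}
where $(w_\gamma)$ is a finite positive probability vector independent of $i$, and all $\beta_{i,\gamma},\beta'_{i,\gamma}$ are fine. Indeed, take a finite Borel partition of $Y$ into sets of sufficiently small diameter. An index $\gamma$ selects an atom of positive measure for each of the $2|\cI|$ measures. The weight $w_\gamma$ is the product of the measures of the selected atoms, and $\beta_{i,\gamma},\beta'_{i,\gamma}$ are the normalized restrictions to them.

\begin{proposition}\label{prop:bridge}
Let $S$ be weakly doubly ergodic. For all $L,\varepsilon$ and every $M\in\Nm$, every finite family has an $(L,\varepsilon)$-bridge with $\min\Lambda>M$.
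\end{proposition}

\begin{proof}
We first obtain \eqref{eq:bridge} with fineness replaced by the conditions $\tau_{i,k}\ll\rho_i$ and $S^k\tau_{i,k}\ll\rho_i'$.

Start with remainders $r_i=\rho_i$ and $r_i'=\rho_i'$, and go through $k=M+1,M+2,\dots$ in order. At step $k$ put
\[
m_k=\min_{i\in\cI}\|r_i\wedge S^{-k}r_i'\|,
\]
where $\wedge$ denotes the minimum of two measures. Let $\theta_{i,k}$ be the multiple of $r_i\wedge S^{-k}r_i'$ that has mass $m_k$. Subtract $\theta_{i,k}$ from $r_i$ and $S^k\theta_{i,k}$ from $r_i'$. The remainders stay nonnegative. For an index $i$ that attains the minimum, $r_i$ and $S^{-k}r_i'$ are mutually singular from then on.

The remainders decrease to limits that all have mass $1-\sum_km_k$. Suppose that this number is positive, and let $A_i$ and $B_i$ be the sets where the limits of $r_i$ and $r_i'$ have positive density. These sets are positive, and for each $k>M$ there is an $i$ with $k\notin\cN(A_i,B_i)$. This contradicts Lemma \ref{lem:filter}. Hence $\sum_km_k=1$.

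Choose a finite set $\Lambda$ on which $m_k>0$, with $m=\sum_{k\in\Lambda}m_k\ge1-\varepsilon/2$. Put $\alpha(k)=m_k/m$ and $\tau_{i,k}=\theta_{i,k}/m_k$. Both norms in \eqref{eq:bridge} are then at most $2(1-m)\le\varepsilon$.

Now apply this to the families $(\beta_{i,\gamma},\beta'_{i,\gamma})_{i\in\cI}$ from \eqref{eq:split}, one $\gamma$ at a time. Increase $M$ each time, so that the resulting distributions $\alpha_\gamma$ have disjoint supports. A measure that is absolutely continuous with respect to a fine measure is fine. So $\alpha=\sum_\gamma w_\gamma\alpha_\gamma$, with the corresponding measures $\tau_{i,k}$, is the required bridge.
\end{proof}

\section{Factors of Markov Shifts}\label{sec:markov}

We now build a renewal shift that has a given weakly doubly ergodic transformation as a factor. The return times will be sorted into orders $1,2,3,\dots$. Cutting an orbit at the return times of order greater than $n$ leaves finite clusters, and each cluster carries a measure on $Y$. When $n$ increases, clusters merge, and a bridge joins their measures. A bridge joins only two clusters, so we make mergers of three or more summably rare.

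\begin{theorem}\label{thm:renewal}
Every weakly doubly ergodic transformation is a factor of the renewal shift of a distribution $f$ that has infinite mean and satisfies $f(1)=f(2)=1/4$.
\end{theorem}

\begin{proof}
We will choose probability distributions $\alpha_n$ with finite supports $\Lambda_n\subset\Nm$, where $\max\Lambda_n<\min\Lambda_{n+1}$ and $\alpha_1$ is uniform on $\Lambda_1=\{1,2\}$. We then set
\[
f=\sum_{n\ge1}\frac{\alpha_n}{n(n+1)} .
\]
Since $\min\Lambda_n\geq n$, the mean of $f$ is infinite. The elements of $\Lambda_n$ are the letters of \textbf{order} $n$. A random letter has order greater than $n$ with probability $1/(n+1)$. Given this event, it has order exactly $n+1$ with probability $1/(n+2)$. An \textbf{$n$-word} is a finite word, possibly empty, whose letters have order at most $n$.

\emph{Clusters.} For $\omega\in\Omega=\Nm^{\Zm}$, regard the origin as lying between $\omega_{-1}$ and $\omega_0$. For each $n\geq1$, almost every $\omega$ can be written uniquely as
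\begin{equation}\label{eq:parse}
\omega=\cdots\ j^-\ b^-\ k^-\ a\ k^+\ b^+\ j^+\ \cdots,
\end{equation}
where $j^\pm,k^\pm$ are letters of order greater than $n$, the words $a,b^\pm$ are $n$-words, and the origin lies between $k^-$ and $k^+$. Let $t$ be the sum of the letters of $a$ to the left of the origin, so that $0\le t\le|a|$. Let $\cF_n$ be generated by $a$ and $t$. These $\sigma$-algebras increase with $n$. The six variables $j^\pm,k^\pm,b^\pm$ are independent of each other and of $\cF_n$, and each of the four letters has distribution $f$ conditioned on having order greater than $n$.

The distributions of the numbers of letters in $a$ and $b^\pm$ depend only on $n$, and not on the choices still to be made. Fix $\ell_n$ such that, with probability at least $1-n^{-2}$, each of these three words has at most $\ell_n$ letters.

\emph{The induction.} Along with the $\alpha_n$, we choose a measure $\rho_a\in\cP$ for every word $a$ over $\bigcup_n\Lambda_n$. For $1$-words put $\rho_a=\nu$. Suppose that $\alpha_1,\dots,\alpha_n$ and the measures of all $n$-words have been chosen. Let $W_n$ be the finite set of $n$-words with at most $\ell_n$ letters, and let $L_n=\max_{a\in W_n}|a|$. By Proposition \ref{prop:bridge}, the family
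\[
(S^{|a|}\rho_a,\ \rho_b),\qquad a,b\in W_n,
\]
has an $(L_n,n^{-2})$-bridge $(\Lambda_{n+1},\alpha_{n+1},\tau_{a,b,k})$ with $\min\Lambda_{n+1}>\max\Lambda_n$. Put
\[
\rho_{akb}=S^{-|a|}\tau_{a,b,k}\qquad(a,b\in W_n,\ k\in\Lambda_{n+1}).
\]
This is unambiguous, because $k$ is the only letter of order $n+1$ in $akb$. Give the measure $\nu$ to every $(n+1)$-word that does not yet have one. This completes the induction.

\emph{The factor map.} With $a$ and $t$ taken from \eqref{eq:parse} at stage $n$, define
\[
\kappa_n(\omega)=S^t\rho_a .
\]
We check the hypotheses of Lemma \ref{lem:limit}. Once $n$ is at least the order of $\omega_0$, replacing $\omega$ by $\sigma\omega$ leaves $a$ unchanged and increases $t$ by $\omega_0$. This gives (b).

Let $\cG_n$ be generated by $\cF_n$, the words $b^\pm$, and the orders of the letters $j^\pm,k^\pm$. Let $D_n\in\cG_n$ be the event that at least two of these four letters have order $n+1$, or that one of $a,b^-,b^+$ is not in $W_n$. Then
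\[
P(D_n)\le\frac{6}{(n+2)^2}+\frac1{n^2}\le\frac7{n^2}.
\]
Outside $D_n$ there are three cases, and $\cG_n$ determines which one occurs.
\begin{enumerate}
\item Neither $k^-$ nor $k^+$ has order $n+1$. Then $\kappa_{n+1}=\kappa_n$.
\item The letter $k=k^+$ has order $n+1$. The word at the origin at stage $n+1$ is $akb^+$, and $\kappa_{n+1}=S^{t-|a|}\tau_{a,b^+,k}$.
\item The letter $k=k^-$ has order $n+1$. The word at the origin is $b^-ka$, the new value of $t$ is $|b^-|+k+t$, and $\kappa_{n+1}=S^tS^k\tau_{b^-,a,k}$.
\end{enumerate}
In cases (2) and (3), the conditional distribution of $k$ given $\cG_n$ is $\alpha_{n+1}$. The first inequality of \eqref{eq:bridge} in case (2), and the second in case (3), give
\[
\big\|\Em(\kappa_{n+1}\mid\cG_n)-S^t\rho_a\big\|\le n^{-2}.
\]
Since $\cF_n\subset\cG_n$, it follows that
\[
\Em\big\|\Em(\kappa_{n+1}\mid\cF_n)-\kappa_n\big\|\le n^{-2}+2P(D_n)\le15n^{-2},
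\]
which proves (a).

In cases (2) and (3) we also have $\diam\kappa_{n+1}\le n^{-2}$, by fineness and because $0\le t\le|a|\le L_n$. Almost surely, only finitely many $D_n$ occur. The word at the origin changes infinitely often, since it is always finite and eventually includes any given position. Hence case (2) or (3) occurs infinitely often, and (c) holds.
\end{proof}

\section{Characterizations of Weak Double Ergodicity}\label{sec:char}

In this section we prove the converse of Theorem \ref{thm:renewal} and complete the main theorem. The converse holds for all conservative $K$-automorphisms.

\begin{lemma}\label{lem:K}
A conservative $K$-automorphism is weakly doubly ergodic.
\end{lemma}

\begin{proof}
Let $A$ and $B$ be positive, and suppose that $J=\cN(A,A)$ is disjoint from $\cN(B,A)$. For some $m$ there is a positive set $F\in T^m\mathcal A$ of finite measure with $p=\mu(A\cap F)/\mu(F)>1/2$. Define
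\[
d(x)=\liminf_{n\to\infty}\frac{\#\{k\in J\cap[1,n]:T^kx\in F\}}{\#\{k\in[1,n]:T^kx\in F\}} .
\]
The denominator tends to infinity, so $d$ is unchanged when finitely many values of $k$ are omitted. Hence $d$ is measurable with respect to $\bigcap_nT^{-n}\mathcal A$, and so it is constant.

By Hopf's ratio ergodic theorem, a proportion $p$ of the visits to $F$ are visits to $A$. For almost every $x\in A$, all positive times of visits to $A$ lie in $J$, so $d(x)\ge p$. For almost every $x\in B$, none of them lies in $J$, so $d(x)\le1-p$. This is a contradiction.
\end{proof}

The next two lemmas concern the renewal shifts given by Theorem \ref{thm:renewal}.

\begin{lemma}\label{lem:rwm}
If $f(1)=f(2)=1/4$, then the renewal shift of $f$ is rationally weakly mixing.
\end{lemma}

\begin{proof}
Half of the mass of $f$ is the uniform distribution on $\{1,2\}$. So $f^{*m}$ is a mixture of translates of binomial distributions with parameters $(j,1/2)$, where $j$ is itself binomial with parameters $(m,1/2)$. It follows that $\eta_m=\|f^{*m}-\delta_1*f^{*m}\|_1\to0$. The renewal sequence satisfies $u=\sum_{j<m}f^{*j}+f^{*m}*u$, and therefore
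\[
\sum_{k=1}^n|u_k-u_{k-1}|\le2m+\eta_ma_n .
\]
Since $a_n\to\infty$ and $m$ is arbitrary, (M2) applies.
\end{proof}

\begin{lemma}\label{lem:joining}
If $0<f(1)<1$, then the renewal shift $T$ of $f$ has a conservative ergodic nonsingular self-joining $\lambda$ such that $\lambda(A\times B)>0$ for all positive $A$ and $B$.
\end{lemma}

\begin{proof}
A random block consists of an integer $N$ with $P(N=n)=2^{-n}$, a word $w$ of $N$ independent letters with distribution $f$, and an independent uniform permutation of its $N$ positions. Let $\tilde\Omega$ be the space of two-sided sequences of independent blocks, and let $\tilde T$ be the tower over its shift with height $|w_0|$. It is conservative and ergodic.

Let $\psi_1:\tilde\Omega\to\Omega$ concatenate the words, and let $\psi_2$ concatenate the permuted words, with block $0$ beginning at the origin. Each $\psi_i$ has distribution $f^{\Zm}$, and shifting the blocks replaces $\psi_i$ by $T^{|w_0|}\psi_i$. By Lemma \ref{lem:extend}, both extend to factor maps from $\tilde T$ to $T$. Let $\lambda$ be the image under $(\psi_1,\psi_2)$ of a probability measure equivalent to the tower measure. This is a conservative ergodic nonsingular self-joining.

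Given $A$ and $B$, choose positive sets $A_0,B_0\subset\Omega$ and integers $a,b\ge0$ with $T^aA_0\subset A$ and $T^bB_0\subset B$. Choose cylinders around the origin, given by words $v=v_-v_+$ and $v'=v'_-v'_+$ split at the origin, on which $A_0$ and $B_0$ respectively have conditional probability greater than $1/2$. Choose $p,q\ge0$ with
\[
p+|v_-|+a=q+|v'_-|+b .
\]
Write $1^p$ for the word consisting of $p$ ones. For each $L$, fix a permutation that rearranges
\[
1^p\,x\,v\,y\,1^q\,v'\qquad\text{into}\qquad1^q\,x\,v'\,y\,1^p\,v
\]
for all words $x,y$ of $L$ letters. Let $E_L$ be the event that block $0$ has this permutation and a word of the first form. On $E_L$ put $s=p+|x|+|v_-|$ and $s'=q+|x|+|v'_-|$.

Given $E_L$, the distribution of $T^s\psi_1$ is $f^{\Zm}$ conditioned on the cylinder of $v$ and on a fixed number of letters at distance at least $L$ from the origin. Its density is bounded uniformly in $L$. Approximating $A_0$ by sets that depend on finitely many letters, we find that $P(T^s\psi_1\in A_0\mid E_L)>1/2$ for large $L$. In the same way, $P(T^{s'}\psi_2\in B_0\mid E_L)>1/2$. So both events occur on a positive set, on which we may assume that $s$ is constant. Since $s+a=s'+b$, the image of this set under $\tilde T^{s+a}$ lies in $\psi_1^{-1}A\cap\psi_2^{-1}B$.
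\end{proof}

\begin{theorem}\label{thm:main}
For an invertible nonsingular transformation $S$, the following are equivalent.
\begin{enumerate}
\item[(i)] $S$ is weakly doubly ergodic.
\item[(ii)] $S$ is a factor of the Markov shift of an irreducible, aperiodic, recurrent chain.
\item[(iii)] $S$ is a factor of a conservative measure-preserving $K$-automorphism.
\item[(iv)] $S$ is a factor of a rationally weakly mixing transformation.
\item[(v)] $S$ has a conservative ergodic nonsingular self-joining $\lambda$ with $\lambda(A\times B)>0$ for all positive $A$ and $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), and let $\pi$ be the factor map from the renewal shift of Theorem \ref{thm:renewal}. Then (ii) holds, and (iv) holds by Lemma \ref{lem:rwm}. The image under $\pi\times\pi$ of the joining in Lemma \ref{lem:joining} satisfies (v).

By (M1), (ii) implies (iii). Weak double ergodicity passes to factors, so (iii) implies (i) by Lemma \ref{lem:K}. Likewise (iv) implies (i), since rational weak mixing implies weak double ergodicity \cite[\S4]{DGPS}. Finally, under (v) there is an $n\ge1$ such that $(A\times B)\cap(S\times S)^{-n}(A\times A)$ has positive $\lambda$-measure. This $n$ lies in $\cN(A,A)\cap\cN(B,A)$.
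\end{proof}

Condition (v) would be ergodicity of the Cartesian square if $\lambda$ were required to be the product measure. So the classical equivalence between weak mixing and ergodicity of the square survives, once the product measure is replaced by a joining with the same null rectangles.

We record what the theorem gives for the classes studied in \cite{BSSSW}.

\begin{corollary}\label{cor:examples}
Each of the following is a factor of a rationally weakly mixing Markov shift:
\begin{enumerate}
\item[(1)] the infinite Chac\'on transformation;
\item[(2)] a generic infinite measure-preserving transformation, and in particular some rank-one transformation that is not weakly rationally ergodic;
\item[(3)] some ergodic Maharam transformation, and some transformation of type $\mathrm{III}_1$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:renewal} and Lemma \ref{lem:rwm}, it is enough to check weak double ergodicity. The Cartesian square is ergodic for the infinite Chac\'on transformation \cite{AFS97} and for a generic transformation \cite[Theorem F]{Aa13}. A generic transformation is also rank-one and not weakly rationally ergodic \cite[\S5]{BSSSW}. For (3), Kosloff \cite{Ko14} gives Bernoulli shifts of type $\mathrm{III}_1$ whose Maharam extensions are conservative $K$-automorphisms. Apply Lemma \ref{lem:K} to such an extension, and note that its base is a factor of it.
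\end{proof}

\section{Factors of Squares of Rank-One Transformations}\label{sec:squares}

A rank-one transformation is approximately transitive, and this property passes to factors. Hence its probability-preserving factors have zero entropy \cite{CW85}. In this section we show that its Cartesian square is subject to no restriction other than weak mixing. We need bridges with lacunary exponents and equal weights, and we use an invariant probability measure to find them.

\begin{lemma}\label{lem:lacunary}
Let $S$ be weakly mixing and preserve the probability measure $\nu$. Fix $L$, $\varepsilon$ and a finite family of pairs in $\cP$. There is an $r_0$ such that, for all $r\ge r_0$ and all $M$, the family has an $(L,\varepsilon)$-bridge in which $\alpha$ is uniform on $\Lambda=\{k_1,\dots,k_r\}$, with $k_1>M$ and $k_{l+1}\ge5k_l$.
\end{lemma}

\begin{proof}
Truncate and renormalize the densities in \eqref{eq:split}, changing each by at most $\varepsilon/2$ in norm. They remain fine and are now bounded by some $C\ge1$. Given $r\geq2$, choose indices $\gamma(1),\dots,\gamma(r)$ among which each $\gamma$ has frequency within $1/r$ of $w_\gamma$. Let $g_{i,l}$ and $g'_{i,l}$ be the bounded densities that replace $\beta_{i,\gamma(l)}$ and $\beta'_{i,\gamma(l)}$. Their averages over $l$ are within $\varepsilon/2+|\Gamma|/r$ of $\rho_i$ and $\rho_i'$.

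By weak mixing, there is a sequence of integers $k\to\infty$ along which $g\circ S^{\pm k}\to\int g\,d\nu$ weakly for every $g\in L^2(\nu)$. As $k_l\to\infty$ along this sequence, the functions
\[
e_{i,l}=g_{i,l}\cdot(g'_{i,l}\circ S^{k_l}-1),\qquad
e'_{i,l}=g'_{i,l}\cdot(g_{i,l}\circ S^{-k_l}-1)
\]
tend weakly to $0$. We can therefore choose $k_1,\dots,k_r$ in turn, with the required growth, so that $|\int e_{i,l}\,d\nu|$, $|\langle e_{i,l},e_{i,m}\rangle|$ and $|\langle e'_{i,l},e'_{i,m}\rangle|$ are at most $1/r$ for all $i$ and all $m<l$. The averages of $e_{i,l}$ and of $e'_{i,l}$ over $l$ then have squared $L^2$ norm at most $(C^4+1)/r$.

Let $\tau_{i,k_l}$ be the normalization of the density $g_{i,l}+e_{i,l}=g_{i,l}\cdot(g'_{i,l}\circ S^{k_l})$. Since $\nu$ is invariant, $S^{k_l}\tau_{i,k_l}$ is the normalization of $g'_{i,l}+e'_{i,l}$. Both measures are fine, and normalizing changes each by at most $1/r$. The norms in \eqref{eq:bridge} are thus at most $\varepsilon/2+O(r^{-1/2})$, with a constant independent of $M$.
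\end{proof}

\begin{theorem}\label{thm:square}
A probability-preserving transformation $S$ is weakly mixing if and only if it is a factor of $T\times T$ for some infinite measure-preserving rank-one $T$ with $T\times T$ ergodic.
\end{theorem}

\begin{proof}
Write $R=T\times T$. Suppose first that $R$ is ergodic, and let $F$ be a unimodular eigenfunction of $R$. The function $F\circ(T\times\id)/F$ is $R$-invariant, hence constant. So for almost every $x'$, the function $g=F(\cdot,x')$ is an eigenfunction of $T$. Since $g\otimes\bar g$ is $R$-invariant, $g$ is constant. The same holds in the other variable, so $F$ is constant. Thus every probability-preserving factor of $R$ is weakly mixing.

Now let $S$ be weakly mixing. We construct the sets $H_n$ together with measures $\rho^n_t\in\cP$ for $t\in\Zm$. The index $t$ stands for the difference between the heights of two points of $C_n$. Start with $h_0=1$ and $\rho^0_t=\nu$.

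\emph{The columns.} Suppose that $h=h_n$ and $\rho_t=\rho_t^n$ are defined. Apply Lemma \ref{lem:lacunary} to the family
\[
(\rho_t,\ S^{-d}\rho_{t+1-2d}),\qquad|t|\le h,\quad d\in\{0,1\}.
\]
For some $N\ge2^{n+1}$, it gives an $(h,2^{-n})$-bridge with measures $\tau_{t,d,k}$, with $|\Lambda|=\binom N2$, and with $\min\Lambda>4(h+N)$. Index the elements of $\Lambda$ as $k_{ij}=k_{ji}$, by the two-element subsets of $\{1,\dots,N\}$. Put $d_{ij}=1$ if $i>j$ and $d_{ij}=0$ if $i<j$. Let $z_i=(4^i-4)Z$, where $Z=10(h+N+\sum_{k\in\Lambda}k)$, and define
\[
H_n=\Big\{z_i+\sum_{j\ne i}b_j\,(k_{ij}+d_{ij})\ :\ 1\le i\le N,\ b_j\in\{0,1\}\Big\}.
\]
We call $i$ the \textbf{class} and the $b_j$ the \textbf{bits} of the displayed element. By lacunarity, every nonzero vector $(q_k)\in\{0,\pm1,\pm2\}^\Lambda$ satisfies
\begin{equation}\label{eq:lacunary}
\Big|\sum_{k\in\Lambda}q_k\,k\Big|\ge\tfrac12\min\Lambda>2h+2N .
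\end{equation}
With the choice of $Z$, this shows that the listed elements of $H_n$ are distinct and more than $h$ apart. Take $h_{n+1}=2(\max H_n+h)$. The measure of the column at least doubles at each stage, so $T$ preserves an infinite measure.

Let $c,c'\in H_n$ have classes $i\ne j$ and bits $(b_l)$ and $(b'_l)$. Call $(c,c')$ a \textbf{lower} pair if $b_j=b_i'=0$, an \textbf{upper} pair if $b_j=b_i'=1$, and a \textbf{single} pair otherwise. With $k=k_{ij}$ and $d=d_{ij}$, the map
\begin{equation}\label{eq:partner}
(c,c')\mapsto(c+k+d,\ c'+k+1-d)
\end{equation}
is a bijection from the lower pairs to the upper pairs.

We claim that, as $(c,c')$ ranges over the lower and single pairs, the differences $c-c'$ are more than $2h$ apart. The numbers $z_i-z_j$, for $i\ne j$, are distinct multiples of $Z$, so it suffices to treat fixed classes $i,j$. Up to an error of absolute value less than $N$, the number $c-c'-(z_i-z_j)$ equals
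\[
(b_j-b_i')k_{ij}+\sum_{l\ne i,j}b_lk_{il}-\sum_{l\ne i,j}b_l'k_{jl}.
\]
The elements of $\Lambda$ that appear here are distinct, and their coefficients determine a lower or single pair. The claim follows from \eqref{eq:lacunary}.

We may therefore define, for $|t|\le h$,
\[
\rho^{n+1}_{t+c-c'}=
\begin{cases}
S^{-c}\rho_t&\text{if $(c,c')$ is single,}\\
S^{-c}\tau_{t,d_{ij},k_{ij}}&\text{if $(c,c')$ is lower, with classes $i,j$.}
\end{cases}
\]
All remaining measures $\rho^{n+1}_t$ are set equal to $\nu$.

\emph{Ergodicity of $R$.} Let $E$ be $R$-invariant and let $U=\id\times T$. The set $F=E\setminus U^{-1}E$ is $R$-invariant and disjoint from $UF$. Suppose that it is positive. Then it fills more than $31/32$ of some product $Q$ of two levels of a column $C_n$. Let $G\subset Q$ be the set of points whose $n$th digits form a lower pair with classes $i<j$. It fills at least $1/16$ of $Q$. The map $\theta=UR^{k_{ij}}$ on $G$ changes the digits as in \eqref{eq:partner}, so it is a measure-preserving injection of $G$ into $Q$. Hence $x\in F$ and $\theta x\in F$ for a positive set of $x\in G$. But for such $x$ we also have $\theta x\in UF$, a contradiction.

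Thus $UE\subset E$, and the same holds for the complement of $E$. So $E$ is invariant under both $\id\times T$ and $T\times\id$, and is therefore trivial. Being invertible and ergodic on a nonatomic space, $R$ is conservative. It is then the tower over its induced transformation $\sigma$ on $\Omega=I\times I$, with the return time $\phi$ as height.

\emph{The factor map.} For $(x,x')\in\Omega$, let $s_n$ and $s_n'$ be the heights of $x$ and $x'$ in $C_n$. Let $\cF_n$ be generated by the digits of $x$ and $x'$ with index less than $n$, and put
\[
\kappa_n=S^{s_n}\rho^n_{s_n-s_n'} .
\]
For large $n$, applying $\sigma$ increases both heights by $\phi$. This gives condition (b) of Lemma \ref{lem:limit}.

Write $t=s_n-s_n'$, and let $(c,c')$ be the pair of $n$th digits. Their classes $i,j$ are equal with probability $1/N$. When they differ, put $k=k_{ij}$ and $d=d_{ij}$. The definitions and \eqref{eq:partner} give
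\[
\kappa_{n+1}=
\begin{cases}
S^{s_n}\rho_t&\text{if $(c,c')$ is single,}\\
S^{s_n}\tau_{t,d,k}&\text{if $(c,c')$ is lower,}\\
S^{s_n+d}S^k\tau_{t-1+2d,\,d,\,k}&\text{if $(c,c')$ is upper.}
\end{cases}
\]
Here $|t-1+2d|\le h$ because $|t|<h$. Given $\cF_n$, the value of $d$, and which of the three cases occurs, $k$ is uniform on $\Lambda$. By \eqref{eq:bridge}, the conditional expectation of $\kappa_{n+1}$ is in each case within $2^{-n}$ of $S^{s_n}\rho_t=\kappa_n$. Hence
\[
\big\|\Em(\kappa_{n+1}\mid\cF_n)-\kappa_n\big\|\le2^{-n}+2/N\le2^{1-n},
\]
which gives (a).

If the pair is lower or upper, then $\diam\kappa_{n+1}\le2^{-n}$, since $0\le s_n\le s_n+d\le h$. These events are independent for different $n$ and have probability at least $1/4$. So infinitely many of them occur almost surely, which gives (c).
\end{proof}

\begin{corollary}
Every probability-preserving Bernoulli shift, of finite or infinite entropy, is a factor of the Cartesian square of a rank-one transformation.
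\end{corollary}

\section{Markov Shifts without Rank-One Factors}\label{sec:obstruction}

The proof of Theorem \ref{thm:renewal} gives no upper bound on the return times. We finish by showing that they must be very long when the factor is rank-one. We do not know whether the logarithmic rate below is sharp.

\begin{theorem}\label{thm:log}
If the Markov shift of an irreducible recurrent chain has a rank-one factor, of finite or infinite measure, then its return sequence satisfies
\[
\liminf_{n\to\infty}\frac{a_n}{\log n}<\infty .
\]
\end{theorem}

\begin{proof}
Represent the Markov shift as a tower over the independent excursions $(e_i)_{i\in\Zm}$, with lengths $\phi_i$. Put $\Sigma_l=\phi_0+\dots+\phi_{l-1}$, so that $a_n=\sum_{l\ge0}P(\Sigma_l\le n)$. Let $\pi$ be a factor map to a rank-one transformation $S$. The measure $P\circ\pi^{-1}$ is nonatomic, so there is a level $A$ of some column of $S$ for which $g=1_A\circ\pi$ is not constant on $\Omega$.

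Suppose that, for every $m$, the function $\Em(g\mid e_{-m},\dots,e_{m-1})$ depends only on the two sums $\phi_{-m}+\dots+\phi_{-1}$ and $\Sigma_m$. Then $g$ is invariant under finite permutations of the pairs $(e_{-i-1},e_i)$, $i\ge0$. This contradicts the Hewitt--Savage zero--one law. So for some $m$ there are two strings $v,v'$ of $2m$ excursions, each of positive probability, for which the two sums agree but the conditional expectations of $g$ differ.

For $j\ge0$ put $B_j=(e_{2mj},\dots,e_{2mj+2m-1})$ and $g_j=g\circ\sigma^{2mj+m}$. Let $\bar B_j$ be obtained from $B_j$ by identifying the values $v$ and $v'$. Measuring entropy in bits, the choice of $v,v'$ gives
\[
c=H(B_0\mid\bar B_0)-H(B_0\mid\bar B_0,g_0)>0 .
\]
Fix $N$, and write $\mathbf g=(g_j)_{j<N}$ and $\mathbf B=(B_j)_{j<N}$. Let $\cG$ be generated by $(\bar B_j)_{j<N}$. The blocks are independent, so
\begin{equation}\label{eq:entropy}
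\begin{split}
H(\mathbf g\mid\cG)&\ge H(\mathbf B\mid\cG)-H(\mathbf B\mid\cG,\mathbf g)\\
&\ge\sum_{j<N}\big(H(B_j\mid\bar B_j)-H(B_j\mid\bar B_j,g_j)\big)=cN .
\end{split}
\end{equation}

Let $h$ be the height of a column in which $A$ is a union of levels. The sequence $(1_A(S^ty))_{0\le t<h}$ is determined by the times in $(-h,h)$ at which the orbit of $y$ visits the bottom level. There are at most two such times, so there are at most $(2h)^2$ such sequences. Now $g_j=1_A(S^{t_j}\pi(\omega))$ with $t_j=\Sigma_{2mj+m}$, and the $t_j$ and $\Sigma_{2mN}$ are $\cG$-measurable. Together with \eqref{eq:entropy}, this gives
\[
cN\le2\log_2(2h)+N\,P(\Sigma_{2mN}>h).
\]
Take $N=\lceil4c^{-1}\log_2(2h)\rceil$. Then $P(\Sigma_{2mN}>h)\ge c/2$. By independence, $P(\Sigma_{2mNq}\le h)\le(1-c/2)^q$ for all $q\ge0$. Therefore $a_h\le4mN/c=O(\log h)$ along the heights of the columns.
\end{proof}

For example, the simple random walk on $\Zm$ has $a_n$ of order $\sqrt n$, so its Markov shift has no rank-one factor.

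\end{document}
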